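\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}
\setlist[enumerate,1]{label=\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\fl}{\mathsf{fill}}

\title{A short proof of the Local Structure Theorem\\ for Graph Minors with finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Paul, Protopapas, Thilikos, and Wiederrecht extended the \textsl{Local Structure Theorem} (LST) to decompositions whose cells carry finitely many colors. In their version, every color that occurs outside the vortices occurs in every branch set of a large grid minor. It also occurs on many consecutive flaps of a wall-like subgraph that surrounds each vortex with a nest.

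We give a short derivation of their full theorem from the uncolored LST. A greedy choice of disks decides which colors are kept, and Menger's theorem attaches all chosen disks to the wall at once. No wall is homogenized and no vortex is split. The resulting bounds are polynomial in all parameters, whereas the original ones are doubly exponential in the number of colors.
\end{abstract}

\tableofcontents

\section{Introduction}

Deleting vertices and edges of a graph and contracting some of the remaining edges produces its \emph{minors}. Much of what is known about graphs that exclude a minor rests on the \textsl{Local Structure Theorem (LST)} of Robertson and Seymour \cite{RS16}. Kawarabayashi, Thomas, and Wollan \cite{KTW} reproved it with explicit bounds, and Gorsky, Seweryn, and Wiederrecht \cite{GSW25} with polynomial ones. Paul, Protopapas, Thilikos, and Wiederrecht \cite{PPTW} then strengthened it to keep track of a finite amount of information about each piece of the decomposition. This paper gives a short proof of their theorem.

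\paragraph{The local structure theorem.}
Given a large wall in an $H$-minor-free graph, the LST deletes a few vertices and draws the rest in a surface $\Sigma$, with all edges inside internally disjoint disks called \emph{cells}. A cell with at most three boundary vertices is \emph{simple}. The other cells, the \emph{vortices}, are few and have small depth. The LST does not describe the contents of the simple cells.

\paragraph{Cells with an index.}
A \emph{boundaried index} of \emph{capacity} $\ell$ assigns one of $\ell$ values to each graph with at most three ordered boundary vertices, and thereby to each simple cell. The theorem of \cite{PPTW} says that every value can be either confined to the vortices or spread over a whole grid. Formal definitions follow in Sections~\ref{sec:prelim} and~\ref{sec:schemata}.

\begin{theorem}\label{thm:intro}
There are polynomials $\mathsf{lst}$ and $\mathsf{wall}$ with the following property. Let $k\ge5$, $t\ge3$, $r\ge0$, let $\iota$ be a boundaried index of capacity $\ell$, let $H$ have $k$ vertices, and let $W$ be a $\mathsf{wall}(r,k,t,\ell)$-wall in a graph $G$. Then $\Tcal_W$ controls a model of $H$, or there are
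\begin{enumerate}
\item a set $A$ of at most $\mathsf{lst}(k,t,\ell)$ vertices and a surface $\Sigma$ in which $H$ does not embed,
\item a $\Sigma$-decomposition $\delta$ of $G-A$ of breadth at most $k^2+4\ell^2t^2$ and depth at most $\mathsf{lst}(k,t,\ell)$,
\item an $(r+t)$-subwall $W'$ of $W$ that is grounded in $\delta$, and
\item a model of the $(t\times t)$-grid in $G-A$, controlled by $\Tcal_{W'}$ and disjoint from the vortices, in which every branch set contains a whole simple cell of every index that occurs in $\delta$.
\end{enumerate}
\end{theorem}

The main result of \cite{PPTW} is a stronger statement, in which the cells and vortices are attached in order to a subgraph called a \emph{walloid}. We prove it, with the same running time, as Theorem~\ref{thm:main}. For comparison, \cite{PPTW} obtains $\mathsf{lst}(k,t,\ell)=2^{(k^2+t^2)\log t\cdot2^{\Ocal(\ell)}}$ and breadth $k^2+t^22^{\Ocal(\ell)}$. We start from the same uncolored LST as \cite{PPTW}. Beyond it we need only Menger's theorem and elementary facts about graphs on surfaces.

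\paragraph{Earlier work.}
The proof in \cite{PPTW} first homogenizes a wall and extracts flaps from it. It then repeatedly prunes or splits vortices along large transactions, rebuilding the walloid each time. Two later papers obtain polynomial bounds for related statements. Gorsky, Seweryn, and Wiederrecht \cite{GSW26} homogenize a flat wall. Gorsky, Protopapas, and Wiederrecht \cite{GPW} treat a single set of annotated vertices by adapting the proof of the LST. We use neither result.

Several of our ingredients are classical. Growing disks face by face, with their insides determined by a tangle, is an elementary form of Robertson and Seymour's distance on a surface \cite{RS11,RS12}. Properly attached cells, tight concentric cycles around well-separated vortices, and linkages orthogonal to those cycles appear in the work of Diestel, Kawarabayashi, M\"uller, and Wollan \cite{DKMW}. Reordering segments by leading paths around a nest is an idea from \cite[Section~7.6]{PPTW}. We prove the forms we need.

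\paragraph{Brief outline.}
Section~\ref{sec:frames} replaces the decomposition by an embedded graph and finds in it many thick copies of the wall, called \emph{frames}. Section~\ref{sec:select} places every cell in a \emph{zone}, which is a maximal ball containing a nest around the cell that is well linked to the wall. We greedily choose cells of each color with disjoint zones. If some color runs out, all its cells are close to the few disks already chosen, and enlarging these disks into vortices removes that color. At the end some frame avoids all chosen disks, and Section~\ref{sec:route} links them to it simultaneously. Section~\ref{sec:final} returns to the original graph.

\section{Preliminaries}\label{sec:prelim}

This section and the next recall the notions of \cite{PPTW} that occur in the theorem. We write $[n]=\{1,\dots,n\}$. Running times are for fixed parameters and graphs without isolated vertices.

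\subsection{Walls and their tangles}

The \emph{elementary $(h\times q)$-wall segment} arises from the grid with $h$ rows and $2q$ columns by deleting the $i$-th edge of the $j$-th column whenever $i\equiv j\pmod 2$. Its rows are its \emph{horizontal paths}. Columns $2j-1$ and $2j$ induce its $j$-th \emph{vertical path}, whose \emph{top vertex} is $v_j=(1,2j-1)$. An \emph{$h$-wall} is obtained from the $(h\times h)$-segment by deleting the vertices of degree one and subdividing edges. A \emph{subwall} takes its horizontal and vertical paths from the horizontal and vertical paths of the wall, respectively.

Let $W$ be an $h$-wall in $G$ and $(X,Y)$ a separation of $G$ of order $|X\cap Y|<h$. The horizontal and vertical paths that avoid $X\cap Y$ all lie on one side. The \emph{tangle} $\Tcal_W$ consists of those $(X,Y)$ for which this side is $Y$. It \emph{controls}
\begin{itemize}
\item a wall $W'$ if $\Tcal_{W'}\subseteq\Tcal_W$;
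\item a minor model of $H$ if no $(X,Y)\in\Tcal_W$ of order less than $|V(H)|$ has a branch set in $X\setminus Y$;
\item a model of the $(t\times t)$-grid if no $(X,Y)\in\Tcal_W$ of order less than $t$ has all branch sets of a row or column in $X\setminus Y$.
\end{itemize}

\subsection{$\Sigma$-decompositions}

\paragraph{Cells and depth.}
Let $\Sigma$ be a closed connected surface. A \emph{$\Sigma$-decomposition} $\delta$ of $G$ is a drawing of $G$ in $\Sigma$, with crossings, together with a family of internally disjoint closed disks called \emph{cells}. Every edge is drawn in the interior of a cell, and the boundary of a cell meets the drawing and the other cells only in vertices. A vertex in the interior of no cell is a \emph{node}. For a cell $c$, let $\tilde c$ be the set of its nodes and $\sigma(c)$ the subgraph drawn in it. The cell is \emph{simple} if $|\tilde c|\le3$ and a \emph{vortex} otherwise. A subgraph is \emph{grounded} if it has no edge in a vortex and no cycle within one cell.

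Let $\Delta$ be a disk whose boundary meets the drawing only in nodes, and let $G\cap\Delta$ be the subgraph drawn in it. The \emph{depth} of $\Delta$ is the largest number of disjoint paths in $G\cap\Delta$ between two complementary intervals of the nodes on $\partial\Delta$. The \emph{breadth} of $\delta$ is the number of its vortices, and its \emph{depth} is their largest depth. A \emph{coarsening} of $\delta$ is a decomposition whose simple cells are all simple cells of $\delta$.

\paragraph{The skeleton.}
The nodes of a cell $c$ with $|\tilde c|\ge2$ divide its boundary into arcs. Along each arc, just outside $c$, draw an edge, called a \emph{side} of $c$. The nodes and sides form a graph $T$ embedded in $\Sigma$, the \emph{skeleton}. Faces of $T$ are taken to be closed. Each cell with at least two nodes has a face of its own, and the remaining faces are \emph{gaps}. Thus every edge of $T$ lies between the face of a cell and a gap.

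The \emph{trace} of a grounded cycle, or of a grounded path between nodes, is obtained by replacing each subpath between consecutive nodes by the corresponding side. For a cell with two nodes, the decomposition specifies which of its two sides is used.

The \emph{torsoid} is $T$ together with a \emph{hub} in each vortex, adjacent to all nodes of that vortex. We call $\delta$ \emph{tight} if its torsoid is $3$-connected and any two nodes of a simple cell $c$ are joined by a path in $\sigma(c)$ containing no other node.

A \emph{noose} of an embedded graph is a simple closed curve that meets the graph only in vertices. We use the following well-known planar form of Menger's theorem.

\begin{proposition}\label{prop:menger}
Let $J$ be a graph embedded in a closed annulus whose boundary components are cycles of $J$. Then $J$ has $K$ disjoint paths between these cycles, or some noose that is non-contractible in the annulus contains fewer than $K$ vertices.
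\end{proposition}

\section{$\Sigma$-schemata}\label{sec:schemata}

\subsection{Segments and walloids}

Fix $r\ge0$, $t\ge4$, and $s\ge1$. Each \emph{segment} below consists of an elementary wall segment with $r+t$ rows, its \emph{base}, and an attachment to the top vertices $v_1,v_2,\dots$
\begin{itemize}
\item The \emph{wall segment} has $r+t$ vertical paths and no attachment.
\item A \emph{handle segment} has $4t$ vertical paths and the two \emph{rainbows} $\{v_iv_{3t+1-i}\mid i\in[t]\}$ and $\{v_{t+i}v_{4t+1-i}\mid i\in[t]\}$.
\item A \emph{crosscap segment} has $4t$ vertical paths and the rainbow $\{v_iv_{2t+i}\mid i\in[2t]\}$.
\item A \emph{flap segment} of arity $q\in[3]$ has $2t+q$ vertical paths, the rainbow $\{v_iv_{2t+q+1-i}\mid i\in[t]\}$, and \emph{legs} $v_{t+j}z_j$ to new vertices $z_1,\dots,z_q$. These vertices form its \emph{hyperedge}.
\item A \emph{vortex segment} has $t$ vertical paths, a \emph{nest} of disjoint cycles $C_0,\dots,C_{s+1}$, and $t$ disjoint \emph{radial paths} from the top vertices to $C_0$. Each radial path meets $C_{s+1},\dots,C_1$ in this order, in one subpath each, and meets $C_0$ only in its end. The segment is subcubic. Its \emph{hyperedge} is a subset of $V(C_0)$ containing these ends.
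\end{itemize}
An \emph{$(r,t,s)$-$\Sigma$-walloid} is built from a cyclic sequence of segments: the wall segment, then $\mathsf h$ handle and $\mathsf c$ crosscap segments in some order, then flap segments, and then vortex segments. Here $2\mathsf h+\mathsf c$ is the Euler genus of $\Sigma$. The $i$-th horizontal paths are joined up into the $i$-th \emph{base cycle}, and edges may be subdivided. A walloid without flap and vortex segments is an \emph{$(r,t)$-$\Sigma$-annulus wall}. The tangle of a walloid is defined as for walls, with base cycles in place of horizontal paths.

\subsection{Schemata and cell-colorings}

Let $W$ be an $(r,t,s)$-$\Sigma$-walloid with at least one vortex segment. The triple $(G,\delta,W)$ is an \emph{$(r,t,s,z,p)$-$\Sigma$-schema} if
\begin{enumerate}
\item $\delta$ is a tight $\Sigma$-decomposition of $G$ of breadth at most $z$ and depth at most $p$;
\item $W$ is a grounded subgraph of $G$, drawn without crossings;
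\item the hyperedge of each flap segment is the node set of a simple cell that contains no edge of $W$, called its \emph{flap}; and
\item the hyperedges of the vortex segments are exactly the node sets of the vortices.
\end{enumerate}
For each vortex segment, the trace of $C_{s+1}$ bounds a disk that avoids the base cycles. The graph in this disk, with its cyclically ordered boundary nodes, is a \emph{vortex segment society}, and its depth is that of the disk.

A \emph{cell-coloring} $\chi$ of capacity $\ell$ maps the simple cells to $[\ell]$. The schema \emph{$b$-represents} $\chi$ if, for each color of a simple cell of $\delta$, there are $b$ consecutive flap segments whose flaps have that color.

\subsection{The uncolored theorem}

An annulus wall is \emph{drawn in the standard way} if it has no crossings and the following cycles bound faces of it that are disks: the bricks between consecutive base cycles, and the cycles that two consecutive paths of a rainbow form with the first base cycle. Our starting point is \cite[Theorem~15.1]{GSW25}, in the formulation of \cite[Section~4.3]{PPTW}. We do not assume tightness.

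\begin{proposition}[Local Structure Theorem]\label{prop:lst}
For $k,t\ge5$ and $r\ge0$ there are $d=d(k,t)\in\poly(k+t)$ and $w\in\poly(k+t)\cdot(r+1)$ with the following property. If $H$ has $k$ vertices and $W$ is a $w$-wall in $G$, then
\begin{enumerate}
\item $\Tcal_W$ controls a model of $H$, or
\item there are a set $A$ of at most $d$ vertices, a surface $\Sigma$ in which $H$ does not embed, a $\Sigma$-decomposition of $G-A$ of breadth at most $\frac12(k-3)(k-4)$ and depth at most $d$, and a grounded $(r,t)$-$\Sigma$-annulus wall that is drawn in the standard way and controlled by $\Tcal_W$.
\end{enumerate}
One of these outcomes can be found in time $\Ocal(|E(G)||V(G)|^2)$.
\end{proposition}

\section{Passing to an embedded graph}\label{sec:frames}

In this section we prepare the skeleton, in which the rest of the argument takes place. Fix $r,y\ge0$, $t\ge4$, and $s,\ell,b,x\ge1$, and put
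\begin{align*}
&n=x+\ell^2b,\quad N=2n+1 &&\text{(numbers of disks and frames)},\\
&m=n(2t+3),\quad M=2m+2t+3,\quad K=n^2M &&\text{(numbers of paths)},\\
&a=m+t+s+1,\quad L=a+K &&\text{(numbers of cycles)},\\
&\rho=K+L+1,\quad \omega=20\ell n\rho &&\text{(sizes of disks)},\\
&\lambda=\omega+K,\quad \tau=2\lambda+4t,\quad \beta=2\lambda+K+2m+3(r+t) &&\text{(sizes of frames)}.
\end{align*}
Let $t'=N\tau$ and $r'=(N+2)\beta$. Then $\omega\in\Ocal(\ell n^4(t+s))$, $t'\in\Ocal(\ell n^5(t+s))$, and $r'\in\Ocal(t'+nr)$.

Throughout Sections~\ref{sec:frames}--\ref{sec:schema}, $G$ is connected, $\delta$ is a $\Sigma$-decomposition of $G$ of breadth at most $x$ and depth at most $y$, and $W_0$ is a grounded $(r'',t')$-$\Sigma$-annulus wall with $r''\ge r'$, drawn in the standard way.

\subsection{Frames}

\paragraph{The wall in the skeleton.}
Since $W_0$ is grounded and has minimum degree two, its edges in any one cell form a tree whose leaves are nodes. So the interior of a cell contains at most one of its vertices of degree three. A base cycle other than the first and the last meets each vertical path in a path with two vertices of degree three, and this path therefore contains a node.

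Discard the first and last base cycles and trim the vertical paths so that their free ends are nodes. Passing to traces now merely shortens the intersections. The traces meet in the same pattern, and lie in $\Sigma$ in the same way, as the originals. We call the traces of base cycles \emph{rows} and those of vertical paths \emph{columns}. A \emph{line} is the trace of a rainbow path together with its two vertical paths. Contracting each intersection of a row and a column gives a subdivided cylindrical grid with rainbows on top, and we describe subgraphs as if this had been done. This is harmless because the subgraphs we build are subcubic.

Keep $N\beta$ rows, and keep $(N+2)\beta$ columns of the wall segment. Cut the cylinder open so that, from left to right, we see $\beta$ of these columns, the handle and crosscap segments, $\beta$ \emph{working columns}, and $N$ blocks of $\beta$ columns each. Divide the rows into $N$ blocks of $\beta$ consecutive rows. In every rainbow choose $N$ disjoint blocks of $\tau$ consecutive lines.

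\paragraph{Bars and frames.}
For $i\in[N]$, the $i$-th \emph{frame} is the union of the following closed disks, its \emph{bars}:
\begin{itemize}
\item the horizontal rectangle of full width spanned by the $i$-th block of rows;
\item the vertical rectangle of full height spanned by the $i$-th block of columns;
\item for each rainbow, the strip spanned by its $i$-th block of lines, closed off at both ends by the bottom row.
\end{itemize}
For a frame $R$ and $0\le j\le\lambda$, obtain $R_j$ by moving each of the four sides of each bar inward by $j$ rows, columns, or lines. We call $R_\lambda$ the \emph{core} of $R$.

\begin{lemma}\label{lem:frames}
Frames have the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $R_j$ is connected and bounded by a cycle of $T$, and $\Sigma\setminus R_j$ is an open disk.
\item $R_{j+1}$ lies in the interior of $R_j$. Hence a face of $T$ not contained in $R_j$ avoids $R_{j+1}$.
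\item Every point lies in at most two frames, and any two cores intersect.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ be the Euler genus of $\Sigma$. The set $R_j$ is a disk with $g$ bands: an interlaced pair for each handle and a twisted band for each crosscap. So it has one boundary component and Euler characteristic $1-g$. The closure of its complement is then connected, has one boundary component, and has Euler characteristic $1$. This gives (F1). For (F2), each bar of $R_{j+1}$ lies in the interior of the corresponding bar of $R_j$. For (F3), the horizontal bars are pairwise disjoint, and so are all the other bars. The horizontal bar of each core meets the vertical bar of every core.
\end{proof}

\subsection{Normalizing the cells}

We call $\delta$ \emph{normal} if every cell has a node and
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item for each node $v$ of a simple cell $c$, the graph $\sigma(c)$ contains paths from $v$ to all other nodes of $c$ that are disjoint apart from $v$;
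\item the torsoid is $3$-connected.
\end{enumerate}
A normal decomposition is tight. As $G$ is connected, so is $\sigma(c)$ for each of its simple cells. The next lemma combines two standard reductions; compare \cite{DKMW} and \cite[Section~4.2]{PPTW}.

\begin{lemma}\label{lem:normal}
In time $\Ocal(|E(G)|^2|V(G)|)$ we can make $\delta$ normal while preserving the assumptions of this section.
\end{lemma}
\begin{proof}
First discard the cells without edges. As $G$ is connected, every remaining cell has a node. Apply the following two operations as long as possible.

If (N1) fails for $c$ and $v$, Menger's theorem gives a separation $(X,Y)$ of $\sigma(c)$ of order less than $|\tilde c|-1$ with $v\in X\setminus Y$ and $\tilde c\setminus\{v\}\subseteq Y$. Split $c$ into two simple cells with node sets $\{v\}\cup(X\cap Y)$ and $(\tilde c\setminus\{v\})\cup(X\cap Y)$. The tree that $W_0$ forms in $c$ can be redrawn in the same way as before.

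If (N2) fails, let $S$ be a minimal set of at most two vertices that disconnects the torsoid. The neighbors of a hub lie on a cycle of $T$, so $S$ contains no hub. By (F3) and $N\ge5$, some frame $R$ avoids $S$. The torsoid is connected, so every component left by $S$ that meets $R$ also meets the cycle $\partial R$. Hence some component lies in the open disk $\Sigma\setminus R$. By planarity, a noose of the torsoid in this disk encloses that component and contains only vertices of $S$. Where the noose runs through the face of a cell, it joins the ends of a side, and we move it next to that side. So we may assume that it meets cells only in nodes. Replace all cells that it encloses by a single simple cell. Since $W_0$ is a subdivision of a $3$-connected graph, the new cell contains no cycle of $W_0$.

Consider the triple formed by $\sum_{|\tilde c|=3}|V(\sigma(c))|$, the number of nodes, and the number of cells with two nodes. Each operation decreases it lexicographically and raises no entry by more than two. So there are $\Ocal(|E(G)|)$ operations, and each takes time $\Ocal(|E(G)||V(G)|)$.
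\end{proof}

From now on $\delta$ is normal. Then $T$ is $2$-connected, and so is its part in the closed disk complementary to any frame. Every face lies in one of these disks by (F3). Hence every face of $T$ is a disk bounded by a cycle.

\section{Selecting vortices and flaps}\label{sec:select}

In this section we choose all disks that will become vortices and all cells that will become flaps. This is the only step in which the colors matter.

\subsection{Patches and their growth}

A closed set $X\subseteq\Sigma$ is \emph{small} if it avoids some core. Then $\fl(X)$ denotes the complement of the component of $\Sigma\setminus X$ that contains this core. By (F3) the choice of core does not matter, so $\fl$ is monotone on small sets.

A \emph{chain} is a sequence of faces in which consecutive faces intersect. Let $D$ be a disk bounded by a cycle of $T$. Its \emph{width} $w(D)$ is the least $w$ such that any two vertices of $\partial D$ are joined by a chain of at most $w$ faces contained in $D$. A \emph{patch} is a small disk, bounded by a cycle of $T$, of width at most $\omega$. Every face is a patch of width $1$, and every patch $D$ equals $\fl(\partial D)$.

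\begin{lemma}\label{lem:avoid}
A patch $D$ avoids $R_\omega$ for all but at most two frames $R$.
\end{lemma}
\begin{proof}
Fix a vertex $v$ of $\partial D$. All but at most two frames $R$ avoid $v$. For such a frame, (F2) shows that the $j$-th face of a chain starting at $v$ avoids $R_j$. So $\partial D$ avoids $R_\omega$. The connected set $R_\omega$ meets every core, so it does not lie inside $D$.
\end{proof}

Let $X$ be a patch $D$, or the union of two intersecting patches $D$ and $D'$. By Lemma~\ref{lem:avoid} and $N\ge5$, the set $X$ avoids some $R_\omega$. By (F2), the union $U$ of all faces that meet $X$ is small. We put $X^+=\fl(U)$.

\begin{lemma}\label{lem:grow}
With this notation the following hold.
\begin{enumerate}
\item $X^+$ is a small disk, bounded by a cycle of $T$, with $X$ in its interior. Its width is at most $w(D)+2$ for one patch and at most $w(D)+w(D')+2$ for two.
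\item Every path of $T$ in $X^+$ that meets $\partial X^+$ exactly in its two ends meets $X$.
\item There is a disk $D^\circ$ of width at most $w(D)+2$ with $D\subseteq D^\circ\subseteq D^+$, bounded by a cycle of $T$ whose edges are sides of cells outside $D^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
The graph $T\cap X$ is connected, and consecutive faces around a vertex share an edge. So the faces in $U$ can be ordered such that each after the first shares an edge with an earlier one. Their boundaries thus form a $2$-connected graph in the plane $\Sigma\setminus R_\lambda$, and its outer cycle bounds $X^+$. Every edge of this cycle lies on a face in $X^+$ that meets the boundary of $X$. Two intersecting patches in this plane are nested or have a common boundary vertex. This gives i).

A path as in ii) divides $X^+$ into two disks. Each contains an edge of $\partial X^+$, hence a face meeting $X$. As $X$ is connected, it meets the path.

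For iii), add to $D$ all gaps that share an edge with it, and let $D^\circ$ be the fill of the result. The argument for i) shows that this is a disk of width at most $w(D)+2$. No edge of the face of a cell in $D$ remains on the boundary. So every boundary edge has a gap on its inner side and its cell on the outer side.
\end{proof}

We write $D^{+i}$ for the result of $i$ growth steps, with $D^{+0}=D$. It is a patch whenever $w(D)+2i\le\omega$, and it is monotone in $D$.

\begin{lemma}\label{lem:depth}
Every patch $D$ has depth at most $\omega+1+xy$.
\end{lemma}
\begin{proof}
Let $I,J$ be complementary intervals of the nodes on $\partial D$. We may assume $|I|\ge2$. Take a shortest chain in $D$ between the two ends of $I$, and draw an arc $\gamma$ between them that passes once through each face of the chain. It meets $T$ in at most $\omega+1$ vertices, and every curve in $D$ from $I$ to $J$ meets it. If $\gamma$ passes through the face of a vortex $c$, it divides $\tilde c$ into two intervals. By Menger's theorem, at most $y$ vertices separate these in $\sigma(c)$. Let $S$ consist of these separators and the vertices on $\gamma$, so that $|S|\le\omega+1+xy$.

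Suppose that an $I$--$J$ path in $G\cap D$ avoids $S$. Any two consecutive nodes on it are joined by a curve in $D\setminus\gamma$. For a simple cell this is a side. For a vortex it is a curve through its face, which exists by the choice of $S$. Together these curves join $I$ to $J$ in $D\setminus\gamma$, a contradiction.
\end{proof}

\subsection{Linked patches and zones}

A patch is \emph{linked} if it is not contained in the fill of a small noose with fewer than $K$ vertices. A patch that contains a linked patch is itself linked.

\begin{lemma}\label{lem:linked}
For every face $f$ there is a face $f_1$ such that $f_1^{+(K+1)}$ is linked and contains $f$.
\end{lemma}
\begin{proof}
Choose a face $f_1$ such that $f_1^{+K}$ contains $f$ and is inclusion-maximal. Suppose that $f_1^{+(K+1)}\subseteq\fl(\nu)$ for a small noose $\nu$ with fewer than $K$ vertices. The noose is covered by a chain of at most $K$ faces. If $f_2$ is the first of them, then $\nu\subseteq f_2^{+K}$. Hence
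\[f_1^{+K}\subsetneq f_1^{+(K+1)}\subseteq\fl(\nu)\subseteq f_2^{+K},\]
contrary to the choice of $f_1$.
\end{proof}

A \emph{zone} is an inclusion-maximal member of $\{f^{+\rho}\mid f\text{ a face}\}$. It has width at most $2\rho+1$. Every cell lies in a face and $\rho=K+1+L$. So Lemma~\ref{lem:linked} lets us fix, for every cell $c$, a linked patch $D_c$ and a zone $Z_c$ with
\[c\subseteq D_c\subseteq D_c^{+L}\subseteq Z_c.\]

\begin{lemma}\label{lem:absorb}
Let $X$ be a patch that contains a zone and has width at most $\omega-6\rho$. Then every zone $Z$ that meets $X$ lies in $X^{+3\rho}$.
\end{lemma}
\begin{proof}
If $\partial Z$ avoided $X$, then $Z$ would properly contain the zone in $X$, which is impossible. So $X$ contains a vertex of $\partial Z$. Then $X^{+(2\rho+1)}$ contains all vertices of $\partial Z$, and $X^{+(2\rho+2)}$ contains $\partial Z$ and therefore $Z=\fl(\partial Z)$.
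\end{proof}

\subsection{The selection lemma}

\begin{lemma}[Selection lemma]\label{lem:select}
Let $\chi$ be a cell-coloring of capacity $\ell$. There are a non-empty family $\Vcal$ of linked patches and a set $\Fcal$ of simple cells, with $|\Vcal|+|\Fcal|\le n$, such that
\begin{enumerate}
\item the disks $D^{+L}$ for $D\in\Vcal$ and $D_c^{+L}$ for $c\in\Fcal$ are pairwise disjoint patches,
\item every vortex lies in a member of $\Vcal$, and
\item if a simple cell lies in no member of $\Vcal$, then $\Fcal$ contains $b$ cells of its color.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain a family $\Xcal$ of patches, each containing some $Z_c$. Initially $\Xcal$ consists of the zones $Z_c$ of the vortices, or of one arbitrary $Z_c$ if there is no vortex. A color is \emph{alive} if some simple cell of that color lies in no member of $\Xcal$. Repeat the following three steps.
\begin{description}
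\item[Merge.] While distinct $X,Y\in\Xcal$ have $X^{+\rho}\cap Y^{+\rho}\ne\emptyset$, replace them by $(X^{+\rho}\cup Y^{+\rho})^+$.
\item[Choose.] Take a maximal set $\Fcal$ of simple cells of alive colors, at most $b$ of each, whose zones $Z_c$ are disjoint from one another and from all $X^{+\rho}$ with $X\in\Xcal$. Stop if $\Fcal$ has $b$ cells of every alive color.
\item[Absorb.] Otherwise add the zones $Z_c$, $c\in\Fcal$, to $\Xcal$. Then replace every $X\in\Xcal$ by $X^{+4\rho}$.
\end{description}

Suppose that $\Fcal$ has fewer than $b$ cells of an alive color $\alpha$. By maximality, the zone of each cell of color $\alpha$ meets a chosen zone or some $X^{+\rho}$. By Lemma~\ref{lem:absorb}, the color $\alpha$ is not alive after the absorption. No color is ever revived, so there are at most $\ell$ absorptions.

The $i$-th choice has at most $(\ell+1-i)b$ cells. So the initial zones and all zones ever chosen number at most $x+\ell^2b=n$, and there are fewer than $n$ merges. A new zone adds at most $3\rho$ to the total width of $\Xcal$, a merge at most $6\rho$, and the growth in an absorption at most $8n\rho$. The total width therefore never exceeds $17\ell n\rho\le\omega-2\rho$. Thus all disks considered are patches, and Lemma~\ref{lem:absorb} does apply to each $X^{+\rho}$.

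When the process stops, put $\Vcal=\{X^\circ\mid X\in\Xcal\}$. Each member contains some $D_c$ and is therefore linked. Since $X\subseteq X^\circ$ and $(X^\circ)^{+L}\subseteq X^{+\rho}$, all three properties hold.
\end{proof}

\section{Routing the walloid}\label{sec:route}

We now attach all selected disks to one core. The construction stays inside the skeleton.

\begin{lemma}[Routing lemma]\label{lem:route}
Let $\Vcal$ and $\Fcal$ be as in Lemma~\ref{lem:select}. Then $T$ contains an $(r,t,s)$-$\Sigma$-walloid $Q$ such that
\begin{enumerate}
\item its flap segments have the hyperedges $\tilde c$, $c\in\Fcal$, in any prescribed order;
\item its vortex segments have the nests $\partial D,\partial D^{+1},\dots,\partial D^{+(s+1)}$, $D\in\Vcal$;
\item it uses no side of a cell in $\Fcal$ and avoids the interiors of the members of $\Vcal$; and
\item each base cycle meets at least $r+t$ columns and avoids $D^{+L}$ for all $D\in\Vcal$.
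\end{enumerate}
\end{lemma}
\begin{proof}
List the patches $D_c$, $c\in\Fcal$, in the prescribed order, followed by the members of $\Vcal$. Call these at most $n$ patches \emph{selected}. By Lemma~\ref{lem:avoid} and $N=2n+1$, there is a frame $R$ such that $R_\omega$ avoids $D^{+L}$ for every selected $D$. When $D$ is understood, we write $C_i=\partial D^{+i}$.

\smallskip
\textbf{Step 1: Linking one patch.}
Let $D$ be selected. Since $D$ is linked, Proposition~\ref{prop:menger} gives $K$ disjoint paths from $C_0$ to $\partial R_{\lambda-1}$ that meet these cycles only in their ends. Choose them with as few edges outside $C_1\cup\dots\cup C_L$ as possible, and direct them away from $C_0$. We claim that each meets each $C_i$ in a single subpath.

An \emph{excursion at level $i$} is a subpath with at least one edge that meets $C_i$ exactly in its two ends. It is \emph{inner} if it lies in $D^{+i}$ and \emph{outer} otherwise. There is none at level $0$. An inner excursion at level $i$ meets $C_{i-1}$ by Lemma~\ref{lem:grow}~ii). Its path has visited $C_{i-1}$ earlier, and so has an outer excursion at level $i-1$.

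It thus suffices to exclude outer excursions. Let $P$ be one of least level $i$. There is then no inner excursion at level $i$, so no path enters the interior of $D^{+i}$ after reaching $C_i$. Let $P'$ be the arc of $C_i$ that, together with $P$, bounds a disk in the annulus between $C_i$ and $\partial R_{\lambda-1}$. Another path that met $P'$ could never leave this disk, so no other path meets $P'$. Replacing $P$ by $P'$ and shortening the resulting walk to a path contradicts our choice. This proves the claim.

\smallskip
\textbf{Step 2: Linking all patches at once.}
For each selected $D$, take $nM$ of its $K$ paths and mark their last vertices on $C_a$. The set $X$ of marked vertices has size at most $K$. Let $B$ be the horizontal bar of $R_\lambda$. The \emph{terminals} are the $K$ vertices at which the first $K$ working columns leave $B$ upward. Obtain $T'$ from $T$ by deleting all vertices in $R_\lambda$ and in the disks $D^{+a}$, except the marked vertices and the terminals.

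We claim that no set $S$ of fewer than $|X|$ vertices separates $X$ from the terminals in $T'$. Such a set misses
\begin{itemize}
\item one of the $|X|$ disjoint subpaths that lead from a marked vertex outward to its cycle $C_L$, say one belonging to $D$;
\item one of the $K$ paths of this patch $D$, say $P$;
\item for every selected $D'$, one of its $K$ cycles $C_{a+1},\dots,C_L$, say $O_{D'}$;
\item one of the $K$ cycles $\partial R_\omega,\dots,\partial R_{\lambda-1}$, say $O$; and
\item one of the $K$ column subpaths that lead from a terminal upward to $\partial R_\omega$.
\end{itemize}
Follow the first subpath to $O_D$, and go along $O_D$ to the last vertex of $P$ on it. Continue along $P$. On meeting any $O_{D'}$, go along that cycle to the last vertex of $P$ on it. On reaching $O$, go along $O$ to the column subpath and down to its terminal. This walk lies in $T'-S$, which proves the claim.

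By Menger's theorem, $X$ is joined to the terminals by $|X|$ disjoint paths in $T'$, each containing only one terminal. Extend them back to the cycles $C_0$ along the paths of Step~1, and call the results \emph{spokes}. Each selected $D$ has $nM$ spokes. They meet each of its cycles $C_0,\dots,C_a$ in one subpath, avoid the other disks $(D')^{+a}$, and meet $R_\lambda$ only in their terminals.

Now scan the terminals from left to right. As soon as some patch not yet served has collected $M$ terminals, serve it with these $M$ spokes and restart all counts. A patch loses fewer than $M$ spokes at each restart, so every patch is served. Keep only the served spokes. The terminals of different patches then lie in disjoint intervals of the top row of $B$.

\smallskip
\textbf{Step 3: Forming the attachments.}
Let $P_1,\dots,P_M$ be the spokes of $D$, ordered by their terminals. As $\Sigma\setminus R_\lambda$ is a disk, they meet each of $C_0,\dots,C_a$ in this cyclic order. For $i\in[m+t]$, the $i$-th \emph{arch} follows $P_i$ from its terminal to $C_{a+1-i}$, runs along this cycle to $P_{M+1-i}$ while avoiding $P_{i+1},\dots,P_{M-i}$, and follows $P_{M+1-i}$ to its terminal. The arches are pairwise disjoint and avoid $D^{+(s+1)}$. We reserve the first $m$ of them for Step~4.

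If $D\in\Vcal$, its attachment has the nest $C_0,\dots,C_{s+1}$. For $i\in[t]$, the $i$-th radial path starts inward along $P_{m+2i-1}$. At each of $C_{s+1},\dots,C_1$ it changes between $P_{m+2i-1}$ and $P_{m+2i}$, along the arc that meets no other spoke. These changes make the attachment subcubic.

If $D=D_c$ with $c\in\Fcal$, let $q=|\tilde c|$. The last $t$ arches form the rainbow. Take $q$ of the three middle spokes, and let $Y$ be the set of their last vertices on $C_2$. A set $S$ of fewer than $q$ vertices misses a node of $c$, one of these spokes, and some $C_i$ with $i\le2$. By (N2), the torsoid has a path avoiding $S$ from that node to $C_i$. Until it reaches $C_i$, this path stays in $D^{+i}$, which contains no vortex. So $S$ does not separate $\tilde c$ from $Y$ in $T\cap D^{+2}$, and this graph has $q$ disjoint $\tilde c$--$Y$ paths. Extended along the spokes, they form the legs. Each leg contains just one node of $c$, so none uses a side of $c$.

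\smallskip
\textbf{Step 4: Sorting.}
Call the terminals of the attachments their \emph{feet}. There are at most $m$ feet. Number them $1,2,\dots$ by going through the list of selected patches backward, and through the feet of each attachment from right to left. Number the rows of $B$ from the top. Among the next $2m$ working columns, name the odd-numbered ones $o_1,\dots,o_m$ from right to left.

\emph{Strand} $i$ descends from foot $i$ to row $i$, runs right to column $o_i$, and descends to row $m+1$. There is one exception. When it is about to pass below an attachment whose feet all have numbers greater than $i$, it climbs to the left end of the $i$-th arch of that patch, follows the arch, and descends to row $i$ again.

To see that the strands are disjoint, let $i<j$. Before its final descent, strand $i$ uses only rows $1,\dots,i$ of $B$. Strand $j$ enters these rows only at its own attachment and at those it bypasses. If such an attachment contains foot $i$, then it contains foot $j$ further to the left. Otherwise its feet all have numbers greater than $i$. In that case strand $i$ either does not pass it or uses its $i$-th arch, which encloses everything that strand $j$ uses there. Finally, $o_j$ lies to the left of $o_i$, so the final descents cause no intersection.

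The attachments thus reach row $m+1$ in the listed order, each with its feet in their original order.

\smallskip
\textbf{Step 5: Closing the base.}
Each strip of $R_\lambda$ has $4t$ lines. Choose pairwise non-consecutive lines, $t$ in each handle strip and $2t$ in each crosscap strip, and end them on row $m+1$ of $B$. They lie to the left of all strands.

Let $h=r+t$. The bar $B$ has at least $m+2h$ rows, at least $h$ columns to the left of the handle and crosscap segments, and $3h$ unused working columns. As base cycles take $h$ concentric rectangles in rows $m+1,\dots,m+2h$, with their left sides in the first $h$ columns of $B$ and their right sides in the last $h$ working columns. Continue each strand and each end of a chosen line through rows $m+1,\dots,m+h$ as a vertical path, alternating between its column and the next one to the right. The remaining $2h$ working columns give the $h$ vertical paths of the wall segment in the same way. The result is the required walloid.
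\end{proof}

\section{The local structure theorem with finite index}\label{sec:final}

It remains to transfer the walloid from the skeleton to $G$ and to read off the theorems.

\subsection{Assembling the schema}\label{sec:schema}

\begin{lemma}\label{lem:main}
Let $G$, $\delta$, and $W_0$ be as in Section~\ref{sec:frames}, with $\delta$ normal. Let $\chi$ be a cell-coloring of capacity $\ell$, and let $p=\omega+1+xy$. Then there is an $(r,t,s,n,p)$-$\Sigma$-schema $(G,\delta',W')$ such that
\begin{enumerate}
\item $\delta'$ is a coarsening of $\delta$,
\item every vortex segment society has depth at most $p$,
\item the schema $b$-represents $\chi$, and
\item $\Tcal_{W'}\subseteq\Tcal_{W_0}$, in $G$ and in every supergraph of $G$.
\end{enumerate}
Moreover, it can be found in time $\Ocal(|E(G)|^2|V(G)|)$.
\end{lemma}
\begin{proof}
Take $\Vcal$ and $\Fcal$ from Lemma~\ref{lem:select}, order $\Fcal$ by color, and take $Q$ from Lemma~\ref{lem:route}. For each $D\in\Vcal$, replace the cells in $D$ by one cell, drawn just inside $D$, whose nodes are the vertices of $\partial D$. There are at least $t\ge4$ of these, so the new cell is a vortex. This defines a coarsening $\delta'$ whose only vortices are the new ones. Its breadth is at most $n$, and its depth is at most $p$ by Lemma~\ref{lem:depth}.

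The new torsoid arises from the old one by turning each $D\in\Vcal$ into a wheel with rim $\partial D$. Delete at most two of its vertices. What is left of each wheel is connected. Any two remaining nodes are joined in the old torsoid by a path avoiding the deleted nodes, and we can reroute this path through the wheels. So the new torsoid is $3$-connected and $\delta'$ is tight.

By Lemma~\ref{lem:route}~iii) and Lemma~\ref{lem:grow}~iii), every edge of $Q$ is a side of a simple cell of $\delta'$. A walloid has no cycle of length less than four. So whenever $Q$ uses sides of a cell $c$, they form a path with one or two edges. By (N1), the graph $\sigma(c)$ contains a subdivision of this path that passes through the same nodes and no others. Substitute it, redraw the inside of $c$ so that it has no crossing, and if $|\tilde c|=2$ let traces use the side that $Q$ used. We obtain a grounded subdivision $W'\subseteq G$ of $Q$, whose cycles have the cycles of $Q$ as traces. Hence $(G,\delta',W')$ is a schema whose flaps are the cells of $\Fcal$. Its vortex segment societies are those of the patches $D^{+(s+1)}$, so ii) follows from Lemma~\ref{lem:depth}. Property iii) follows from Lemma~\ref{lem:select}~iii).

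For iv), let $(X,Y)\in\Tcal_{W'}$. Some base cycle of $W'$ lies in $Y\setminus X$, and it meets at least $r+t$ vertical paths of $W_0$. One of these avoids $X\cap Y$ and so lies in $Y\setminus X$. Thus $(X,Y)\in\Tcal_{W_0}$.

For the running time, note that $T$ has $\Ocal(|E(G)|)$ edges and faces and that a growth step takes linear time. Containment of two patches can be tested along a boundary cycle in time $\Ocal(|V(G)|)$. So all $D_c$ and $Z_c$ are found in time $\Ocal(|E(G)|^2|V(G)|)$. The selection has a bounded number of rounds. The routing needs a bounded number of flows of bounded value, those of Step~1 being of minimum cost.
\end{proof}

\subsection{Proving the theorem}

Fix a linear order on $V(G)$ and a boundaried index $\iota$ of capacity $\ell$. The \emph{type} of a simple cell $c$ consists of the index of $(\sigma(c),\tilde c)$ and one further bit. If $\Sigma$ is orientable and $|\tilde c|=3$, this bit records the sense in which the ordered nodes go around $c$. Otherwise it is $0$. The bit accounts for the $\Sigma$-equivalence of cells in \cite{PPTW}. A schema \emph{$b$-represents $\iota$} if it $b$-represents the coloring of its simple cells by types.

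The following is the main result of \cite[Section~8.3]{PPTW}, with polynomial bounds.

\begin{theorem}\label{thm:main}
For all $r\ge0$, $k,t\ge5$, and $s,\ell,b\ge1$ there are numbers $\mathsf{wall}$, $\mathsf{apex}$, $z$, and $p$, of which only $\mathsf{wall}$ depends on $r$, with the following property. Let $\iota$ be a boundaried index of capacity $\ell$, let $H$ have $k$ vertices, and let $W$ be a $\mathsf{wall}$-wall in a graph $G$. Then
\begin{enumerate}
\item $\Tcal_W$ controls a model of $H$, or
\item there are a set $A\subseteq V(G)$ and an $(r,t,s,z,p)$-$\Sigma$-schema $(G-A,\delta',W')$ such that
\begin{itemize}
\item $|A|\le\mathsf{apex}$ and $H$ does not embed in $\Sigma$,
\item $\Tcal_W$ controls $W'$,
\item every vortex segment society has depth at most $p$, and
\item the schema $b$-represents $\iota$, and $\sigma(c)$ is connected for every simple cell $c$.
\end{itemize}
\end{enumerate}
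Moreover, $z=\frac12(k-3)(k-4)+4\ell^2b$, and
\[\mathsf{apex},\,p\in\poly(k+t+s+\ell+b),\qquad \mathsf{wall}\in\poly(k+t+s+\ell+b)\cdot(r+1).\]
One of the outcomes can be found in time $\Ocal(|E(G)|^2|V(G)|)$, with one evaluation of $\iota$ per cell.
\end{theorem}
\begin{proof}
Define the parameters of Section~\ref{sec:frames} with $x=\frac12(k-3)(k-4)$ and with $2\ell$ in place of $\ell$. None of them depends on $y$, so we may put $y=\mathsf{apex}=d(k,t')$. Apply Proposition~\ref{prop:lst} with $k$, $t'$, and $r'$. We may assume that it returns a set $A$, a decomposition of $G-A$, and an annulus wall $W_0$.

Restrict the decomposition to the component of $G-A$ that contains $W_0$. Normalize it by Lemma~\ref{lem:normal}, color its simple cells by their at most $2\ell$ types, and apply Lemma~\ref{lem:main}. Finally, draw the other components of $G-A$ in the interior of one new vortex. This changes no depth. The theorem follows with $z=n$ and $p=\omega+1+xy$.
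\end{proof}

\subsection{Grid models representing an index}

The next corollary is the grid form of the theorem given in \cite[Section~8.4]{PPTW}.

\begin{corollary}\label{cor:grid}
Let $t\ge3$, and apply Theorem~\ref{thm:main} with $s=1$, $b=t^2$, and $t^2$ in place of $t$. In the second outcome, $G-A$ contains a grounded $(r+t)$-wall $W''$ controlled by $\Tcal_W$, and a model of the $(t\times t)$-grid that avoids the vortices and is controlled by $\Tcal_{W''}$. Every branch set contains $V(\sigma(c))$ for a cell $c$ of each type that occurs in $\delta'$. Both can be found within the time bound of the theorem.
\end{corollary}
\begin{proof}
Take $W''$ inside the wall segment of $W'$. For $i\in[t^2]$, let $B_i$ be the part of the $i$-th base cycle outside the wall segment. For each type and each $j\in[t^2]$, consider the $j$-th flap segment of that type. There, reroute each $B_i$ with $i<j$ up the $i$-th vertical path, over the $i$-th rainbow path, and down again. This frees the middle vertical paths down to $B_j$. Add these subpaths, the legs, and the graph in the flap to $B_j$. The $B_i$ are now disjoint and connected, and each contains a cell of every type.

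Number the vertices of the grid row by row, reversing the direction in each new row. Its edges are then the pairs $\{i,i+1\}$ and, for $j\in[t-1]$, the nested pairs $\{jt+1-u,\,jt+u\}$ with $2\le u\le t$. Extend every $B_i$ along its base cycle to the leftmost vertical path of the wall segment. That path supplies the edges of the first kind. For a pair of the second kind, extend both of its sets to the $u$-th vertical path and join them along it. Here we enter the wall segment and count from the left if $j$ is odd, and from the right if $j$ is even. The pairs on each side are nested or occupy disjoint intervals, and there are at least $2t$ vertical paths. So we obtain a model of the grid, and it avoids the vortices.

Every row or column of the model meets $t$ different base cycles. For $(X,Y)\in\Tcal_W$ of order less than $t$, one of these lies in $Y\setminus X$. Thus the model is controlled by $\Tcal_W$, and hence by the tangle of every $(r+t)$-wall that $\Tcal_W$ controls.
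\end{proof}

\section{Remarks and extensions}

\paragraph{A subwall of the given wall.}
Theorem~\ref{thm:intro}, like the introductory statement in \cite{PPTW}, asks for the grounded wall to be a subwall of $W$. For this we use one more output of \cite[Theorem~15.1]{GSW25}. In the second outcome of Proposition~\ref{prop:lst}, the wall $W$ has an $r$-subwall $W^*$ in $G-A$ that is \emph{flat}: it is grounded, and the trace of its perimeter bounds a disk containing the traces of all its cycles.

Use the parameters of Corollary~\ref{cor:grid}. As $\mathsf{apex}$, $p$, $n$, and $\omega$ do not depend on $r$, we may assume $r>\mathsf{apex}+4p+2$. We may also apply Proposition~\ref{prop:lst} with its last parameter large enough that $W^*$ has order at least $(n+1)(r+t+2\omega+4)$. All bounds remain polynomial. The choice of $r$ has the following consequence.
\begin{quote}
$(*)$ Let $S\subseteq V(G-A)$ have at most $4p+2$ vertices. Take any two walls or walloids in $G-A$ of order at least $r$ that are controlled by $\Tcal_W$. Their horizontal paths and base cycles that avoid $S$ all lie in one component of $G-A-S$.
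\end{quote}
In particular, $W^*$ lies in the component of $W_0$. It stays flat in Lemma~\ref{lem:normal}: it is a subdivision of a $3$-connected graph, so by $(*)$ a merged cell contains at most a subpath of one subdivided edge.

Fix a vertex on $\partial D$ for each $D\in\Vcal$. The wall $W^*$ has $n+1$ subwalls of order $r+t+2\omega+2$ that span disjoint disks. One of these disks contains no fixed vertex. Let $W''$ be the central $(r+t)$-subwall in it. At least $\omega$ concentric cycles surround $W''$ there, so, as in Lemma~\ref{lem:avoid}, the disk of $W''$ avoids every $\partial D$.

Suppose that this disk lies inside some $D\in\Vcal$. Choose a vertex on each of $4p+2$ horizontal paths of $W''$. By $(*)$ and Menger's theorem, $4p+2$ disjoint paths in $G\cap D$ join these vertices to $\partial D$. Divide the nodes on $\partial D$ into two intervals with $2p+1$ ends each. For each interval, any set of $p$ vertices misses one of its paths together with the corresponding horizontal path. Such a set also misses a vertical path of $W''$, so it does not separate the intervals. This contradicts Lemma~\ref{lem:depth}.

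Hence $W''$ is a subwall of $W$ that is grounded in $\delta'$. Together with the proof of Corollary~\ref{cor:grid}, this proves Theorem~\ref{thm:intro}.

\paragraph{Other colorings.}
Lemma~\ref{lem:main} deletes no vertex and accepts an arbitrary coloring of the cells. It therefore applies unchanged to indices of graphs with labeled vertices or edges.

\end{document}
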